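\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem]{thm}
\declaretheorem[name=Corollary,sibling=thm]{cor}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ov}{\operatorname{ov}}

\title{Explicit Constructions of High-Dimensional Reed-Solomon Codes\\
over Polynomial-Size Fields against Insertions and Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reed-Solomon codes with random evaluation points correct many insertions and
deletions (insdel errors) over small fields. The known explicit constructions
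for high noise, however, have polynomial field size only in constant dimension,
and the known decoders are efficient only in constant dimension or for few
errors.

We study the Reed-Solomon codes with evaluation points $1/(t-\theta)$, where $t$
ranges over $\F_p$ and $\theta$ generates an extension of $\F_p$. For every
$\epsilon>0$ we obtain explicit codes of length $n$ and dimension
$n^{1-\epsilon}$, over fields of size $n^{O(1/\epsilon)}$, that can be decoded
from $n-o(n)$ insdel errors in deterministic polynomial time. Over fields of
size $n^{O(\log k)}$, the code of dimension $k$ corrects $n-O(k\log k)$ errors,
whereas no linear code corrects more than $n-2k+1$. We also give a
polynomial-time list decoder. All these results hold even if the channel
permutes the symbols arbitrarily.
\end{abstract}

\section{Introduction}

A channel that inserts and deletes symbols leaves the receiver unsure which
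coordinate each received symbol came from. Codes for such \emph{insdel} errors
go back to Levenshtein \cite{Lev}, and synchronization strings give efficient
nonlinear codes close to the Singleton bound \cite{HS}. Linear codes are more
restricted. By the half-Singleton bound \cite{CGHL}, a linear code of length $n$
and dimension $k\le n/2$ corrects at most $n-2k+1$ insdel errors.

For a Reed-Solomon code, the insdel distance depends on the evaluation points.
The basic problem is to write down good points in a small field and to decode
the resulting code. In this paper we do both, over fields of polynomial size,
for all dimensions up to $n^{1-\epsilon}$.

\subsection{Previous results}

Tonien and Safavi-Naini \cite{TS} obtained Reed-Solomon codes correcting a
number of deletions logarithmic in $n$. Do Duc, Liu, Tjuawinata and Xing
\cite{DLTX} constructed two-dimensional codes correcting $(1-\epsilon)n$ errors
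over fields of quasi-polynomial size, and $n-3$ errors over larger fields. They
asked for constructions of dimension $k\ge3$, and for decoding and list decoding
algorithms. Dimension two is now well understood. Con, Shpilka and Tamo
\cite{CST1,CST2} showed that the optimal field size for $n-3$ errors is
$\Theta(n^3)$. Qiu, Zhu, Li and Ling \cite{QZLL} gave slightly longer codes,
whose evaluation set is a M\"obius image of $\mathbb P^1(\F_r)$ in $\F_{r^3}$.

In higher dimension, small fields have been reached only by random choice.
Codes attaining the half-Singleton bound exist over fields of size $n^{O(k)}$
\cite{CST1}, and random Reed-Solomon codes approach it over fields of linear
size \cite{CGLZ,VHT}. The explicit construction of \cite{CST1} has field size
$n^{k^{O(k)}}$. Motivated by anonymous secret sharing, Con \cite{Con} allowed
the channel to permute the symbols as well. In that model, random codes approach
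the bound over fields of polynomial size \cite{ZSZG}. To our knowledge, no
explicit Reed-Solomon codes of unbounded dimension over fields of polynomial
size were known to correct a constant fraction of insdel errors.

As for algorithms, there are fast decoders for $k=2$ (see \cite{ZSZG}).
Banerjee, Con, Wachter-Zeh and Yaakobi \cite{BCWY} correct $e$ errors in
polynomial time when $ek=O(n)$. Fan, Kuijper and Zhu \cite{FKZ} decode up to
half the minimum insdel distance in time $O(n^{k+3})$.

\subsection{Our results}

Let $2\le k\le n\le p$ with $p$ prime. Let $m\ge3$ and $q=p^m$, and let $\theta$
satisfy $\F_p(\theta)=\F_q$. For any distinct $t_1,\dots,t_n\in\F_p$, put
\begin{equation}\label{code}
\alpha_i=\frac1{t_i-\theta},\qquad
\mC=\{(f(\alpha_1),\dots,f(\alpha_n)): f\in\F_q[x],\ \deg f<k\}.
\end{equation}
We may take $p\le2n$ and $t_i=i$. The minimal polynomial of a suitable $\theta$
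can be found deterministically in time $\mathrm{poly}(p,m)$ \cite{Sho}, so the
code is explicit.

The \emph{overlap} $\ov(\bc,\bc')$ of two words is the number of symbols they
have in common, counted with multiplicity and regardless of position. It bounds
the length of every common subsequence. Our first result is a simple bound that
already handles dimension $o(\sqrt n)$ over fields of size $O(n^3)$.

\begin{restatable}{thm}{quadratic}\label{quadratic}
If $m\ge3$, then distinct codewords of $\mC$ have overlap at most $2(k-1)^2$.
\end{restatable}

For $k=2$ this recovers the optimal capability $n-3$ of \cite{CST2,QZLL}. Our
main result is that the exponent of $k$ tends to $1$ as $m$ grows. Throughout
the paper we write
\[
\Lambda=11\,m\,k^{1+100/m}.
\]
We have not tried to optimize the constants.

\begin{restatable}{thm}{distance}\label{distance}
If $m\ge100$, then distinct codewords of $\mC$ have overlap at most $9\Lambda$.
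In particular, the minimum insdel distance of $\mC$ is at least $2n-18\Lambda$.
\end{restatable}

The decoder needs only the set of received symbols.

\begin{restatable}{thm}{decoding}\label{decoding}
Let $m\ge100$.
\begin{itemize}
\item[(i)] Given a set $\mY\subseteq\F_q$ of size $N$ and an integer
$T>190\sqrt{N\Lambda}+9m\Lambda$, one can find all codewords of $\mC$ with at
least $T$ coordinates in $\mY$, deterministically and in time
$\mathrm{poly}(p,m,N)$.
\item[(ii)] The code $\mC$ can be decoded from an arbitrary permutation followed
by at most $n-1000m\Lambda$ insdel errors, deterministically and in time
$\mathrm{poly}(p,m)$.
\end{itemize}
\end{restatable}

Taking $m=\lceil200/\epsilon\rceil$ and $m=100\lceil\log_2k\rceil$ gives the two
parts of the following corollary.

\begin{cor}\label{cor}
The following explicit $[n,k]_q$ Reed-Solomon codes exist. In both cases the
errors may be preceded by an arbitrary permutation.
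\begin{itemize}
\item[(i)] For $0<\epsilon<1$ and $k\le n^{1-\epsilon}$, a code with
$q=n^{O(1/\epsilon)}$ that is decodable in polynomial time from
$n-O_\epsilon(n^{1-\epsilon/2})$ insdel errors.
\item[(ii)] For $k\ge2$, a code with $q=n^{O(\log k)}$ that corrects
$n-O(k\log k)$ insdel errors, and is decodable in time $\mathrm{poly}(n)$ from
$n-O(k\log^2k)$ of them.
\end{itemize}
\end{cor}

These results address the construction and decoding questions of \cite{DLTX} in
the high noise regime. They do not reach constant rate. For a fixed fraction of
errors, Corollary~\ref{cor}(ii) gives rate $\Omega(1/\log n)$.

The proofs regard a symbol, together with its Frobenius conjugates, as a point
of $\F_q^m$. A codeword then lies on a rational curve whose $m$ coordinate
functions have their poles at $m$ different places. We use these poles to show
that polynomials of low degree in the coordinates give most of the functions of
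low degree on the curve. It follows that the equations of low degree determine
the curve, and the curve determines the codeword.

Several ingredients come from earlier work. The passage from symbols to points
on a curve is in the spirit of \cite{CS,PV}, and Frobenius conjugates were used
for Reed-Solomon subcodes in \cite{GX}. Lemma~\ref{wronskian} is the classical
Wronskian bound that underlies the subspace designs of Guruswami and Kopparty
\cite{GK}; see also \cite{KS}. Lemma~\ref{rigid} is modeled on Castelnuovo's
method for bounding the genus of a curve \cite{Har}. The decoder follows Sudan's
interpolation method \cite{Sud}.

\subsection{Organization}

Section~\ref{sec:prelim} collects definitions and standard algebraic facts.
Section~\ref{sec:frame} attaches a curve to each codeword and proves
Theorem~\ref{quadratic}. Theorem~\ref{distance} is proved in
Section~\ref{sec:distance} and Theorem~\ref{decoding} in
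Section~\ref{sec:decode}. Section~\ref{sec:conc} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Insdel codes and overlap}

\begin{defn}
The insdel distance of two words is the least number of insertions and
deletions that turns one into the other. Their overlap is the size of the
intersection of their multisets of symbols.
\end{defn}

Thus $\ov(\bc,\bc')\ge\ell$ if and only if there are distinct $i_1,\dots,i_\ell$
and distinct $i'_1,\dots,i'_\ell$ with $c_{i_s}=c'_{i'_s}$ for all $s$.

\begin{lemma}\label{overlap}
Suppose that distinct codewords of a code of length $n$ have overlap at most
$\ell$. Then its minimum insdel distance is at least $2(n-\ell)$, and it
corrects any permutation followed by fewer than $n-\ell$ insdel errors.
\end{lemma}

\begin{proof}
The multisets of two codewords have a symmetric difference of size at least
$2(n-\ell)$. A permutation does not change the multiset of a word, and an insdel
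error changes it by one element.
\end{proof}

\subsection{Wronskians and rational function fields}

The degree of a nonconstant $\Phi\in\F_q(t)$ is its number of poles, counted
with multiplicity. It equals $[\F_q(t):\F_q(\Phi)]$. We need three standard
facts, which we prove for completeness.

\begin{lemma}\label{wronskian}
Let $V\subseteq\F_q[t]$ be an $M$-dimensional space of polynomials of degree at
most $\Delta<p$. For $\eta\in\F_q$, let $o_0<\dots<o_{M-1}$ be the orders of
vanishing at $\eta$ of the nonzero elements of $V$, and put
$w(\eta)=\sum_i(o_i-i)$. Then $\sum_\eta w(\eta)\le M\Delta$.
\end{lemma}

\begin{proof}
Up to a nonzero scalar, the Wronskian determinant of a basis of $V$ does not
depend on the basis. Take a monic basis with distinct degrees. The leading
coefficient of its Wronskian is the Vandermonde determinant of these degrees,
which is nonzero because $\Delta<p$. So the Wronskian is a nonzero polynomial of
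degree at most $M\Delta$. A basis with orders $o_0,\dots,o_{M-1}$ at $\eta$
shows that it vanishes there to order at least $w(\eta)$.
\end{proof}

\begin{lemma}\label{half}
Let $E'/E$ be a finite field extension, and let $U\subseteq E'$ be an
$E$-subspace with $2\dim_EU>[E':E]$. Then the products of two elements of $U$
span $E'$ over $E$.
\end{lemma}

\begin{proof}
Otherwise a nonzero $E$-linear functional $\lambda$ vanishes on these products.
Then $U$ is totally isotropic for the nondegenerate form
$(u,u')\mapsto\lambda(uu')$, so $2\dim_E U\le[E':E]$.
\end{proof}

\begin{lemma}\label{param}
Let $H\in\F_q[x,v]$ be irreducible, of degree $a<p$ in each variable. Suppose
that the function field of $H=0$ is $\F_q(\alpha)$, and that $x$ is a polynomial
of degree $a$ in $\alpha$. Given $H$, one can compute an element
$\lambda\alpha+\mu$ of this field, with $\lambda\in\F_q^*$ and $\mu\in\F_q$, in
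time $\mathrm{poly}(p,m)$.
\end{lemma}

\begin{proof}
The integral closure of $\F_q[x]$ is $O=\F_q[\alpha]$. We compute it by the
Pohst--Zassenhaus method (see \cite[Section 6.1]{Coh} and \cite{Hess}). Start
from the order $\F_q[x,cv]$, where $c\in\F_q[x]$ is the leading coefficient of
$H$ in $v$, and let $\delta\ne0$ be its discriminant. Replace the current order
by the ring of multipliers of the radical of the ideal generated by $\delta$.
This enlarges the order unless it is $O$, so there are at most $a\deg\delta$
steps. Each step is linear algebra in dimension $O(a\deg\delta)$ over $\F_q$,
apart from finding the radical. Modulo $\delta$, the radical is the kernel of a
power of the Frobenius map, which is $\F_p$-linear.

We now have an $\F_q[x]$-basis of $O$. The degree in $\alpha$ of an element of
$O$ is the degree in $x$ of its norm. Suppose that two basis elements satisfy
$\deg b=\deg b'+as$ with $s\ge0$. Replace $b$ by $b-c_0x^sb'$, where $c_0$ is
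the value of $b/(x^sb')$ at $\alpha=\infty$. This lowers the degree of $b$. We
can compute $c_0$, since $ac_0$ is the value of the trace of $b/(x^sb')$ at
$x=\infty$. In the end the degrees are distinct modulo $a$, and so they are
$0,1,\dots,a-1$. Output the basis element of degree $1$, or $x$ if $a=1$.
\end{proof}

\section{Framework for our construction and a quadratic bound}\label{sec:frame}

\subsection{The curve of a codeword}

For $0\le j<m$ put $\theta_j=\theta^{p^j}$. These elements are distinct and lie
outside $\F_p$. For $y\in\F_q$ put $\hat y=(y,y^p,\dots,y^{p^{m-1}})$. To a
polynomial $f=\sum_rf_rx^r$ of degree $a$, with $1\le a<k$, we attach the tuple
\[
F=(F_0,\dots,F_{m-1}),\qquad F_j(t)=\sum_{r=0}^a\frac{f_r^{p^j}}{(t-\theta_j)^r}.
\]
Its two essential properties are the following.
\begin{itemize}
\item[(P1)] $F(t_i)=\widehat{f(\alpha_i)}$ for every $i$, because $t_i\in\F_p$.
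\item[(P2)] The only pole of $F_j$ is $\theta_j$, and it has order $a$.
\end{itemize}
The tuple attached to a second polynomial $g$, of degree $b$, is denoted by $G$.

\begin{lemma}\label{birational}
We have $\F_q(F_0,F_1)=\F_q(t)$.
\end{lemma}

\begin{proof}
We may work over the algebraic closure of $\F_q$. By L\"uroth's theorem, $F_0$
and $F_1$ generate the same field as a single function $h$, say of degree $e$.
By (P2), $e$ divides $a$, and $\{\theta_0\}$ and $\{\theta_1\}$ are fibers of
$h$. So we may take $h=((t-\theta_0)/(t-\theta_1))^e$.

Suppose that $e>1$. As $e<p$, both $F_0$ and $F_1$ are invariant under a
M\"obius map of order $e$ with fixed points $\theta_0,\theta_1$. Apply Frobenius
to the coefficients of $F_0$ and of this map. We find that $F_1$ is also
invariant under a M\"obius map of order $e$ with fixed points
$\theta_1,\theta_2$. In the coordinate $1/(t-\theta_1)$, the two maps are affine
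and have different centers, since $\theta_0\ne\theta_2$. Their commutator is
therefore a nontrivial translation. But $F_1$ is a polynomial of degree $a<p$ in
this coordinate, so it is invariant under no such translation.
\end{proof}

\subsection{A quadratic bound}

\quadratic*

\begin{proof}
Let $f\ne g$ be the two message polynomials. If one is constant, the overlap is
at most $k-1$. Otherwise put
\[
R_j(t,u)=(t-\theta_j)^a(u-\theta_j)^b\bigl(F_j(t)-G_j(u)\bigr).
\]
This polynomial has bidegree $(a,b)$ and no nonconstant factor in one variable
only. By (P1), an equality $f(\alpha_i)=g(\alpha_{i'})$ gives a common zero
$(t_i,t_{i'})$ of all the $R_j$.

Suppose that $R_0,R_1,R_2$ have a common irreducible factor over the algebraic
closure. On the corresponding curve we have $F_j(t)=G_j(u)$ for $j\le2$. By
Lemma~\ref{birational}, $t$ and $u$ generate the same field, so $u=\psi(t)$ for
a M\"obius map $\psi$. By (P2), $\psi$ fixes $\theta_0,\theta_1,\theta_2$. Hence
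$\psi$ is the identity and $f=g$, a contradiction.

Therefore $R_0$ is coprime to $R_1+cR_2$ for some scalar $c$. By B\'ezout's
theorem on $\mathbb P^1\times\mathbb P^1$, these two polynomials have at most
$2ab$ common zeros.
\end{proof}

\section{Reed-Solomon Codes with Overlap Nearly Linear in the Dimension}
\label{sec:distance}

In this section and the next we assume that $m\ge100$ and $\Lambda<p$. If
$\Lambda\ge p$, then $\Lambda\ge n$ and Theorems~\ref{distance}
and~\ref{decoding} are vacuous.

Fix $f$ of degree $a$, with $1\le a<k$. Let $\bd=(d_0,\dots,d_{m-1})$ be a tuple
of positive integers, and put $|\bd|=\sum_jd_j$. Let $\mP_\bd$ be the space of
polynomials in $\F_q[Y_0,\dots,Y_{m-1}]$ of degree at most $d_j$ in each $Y_j$.
Define
\[
\Delta_\bd=a|\bd|,\qquad
W_\bd=\{P(F):P\in\mP_\bd\},\qquad
\mL_\bd=\Bigl\{\frac{B(t)}{\prod_j(t-\theta_j)^{ad_j}}:
B\in\F_q[t],\ \deg B\le\Delta_\bd\Bigr\}.
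\]
By (P2), $W_\bd\subseteq\mL_\bd$. The space $\mL_\bd$ has dimension
$\Delta_\bd+1$, and each of its nonzero elements has at most $\Delta_\bd$ zeros
in $\F_p$, counted with multiplicity. Note also that $\mP_{\bd+\bd'}$ is spanned
by the products of an element of $\mP_\bd$ and an element of $\mP_{\bd'}$.

\begin{defn}
The tuple $\bd$ is \emph{saturating} for $f$ if $\Delta_\bd<p$ and
$\dim W_\bd>\Delta_\bd/2+1$.
\end{defn}

The first step is to find a small saturating tuple. The second is to show that
the polynomial relations among the $F_j$ in $\mP_{9\bd}$ then determine $f$.

\subsection{Finding a saturating tuple}

\begin{lemma}\label{step}
Let $\Delta=\Delta_\bd<p$, $M=\dim W_\bd$ and $r=\lceil16|\bd|/m\rceil$. There
is an index $j$ with $d_j\le2|\bd|/m$ such that the tuple $\bd'$ obtained by
adding $r$ to $d_j$ satisfies
\[
\dim W_{\bd'}\ge M+\min\{M/2,\ 3ra/4\}.
\]
\end{lemma}

\begin{proof}
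Apply Lemma~\ref{wronskian} to the space of numerators $B$ of the elements of
$W_\bd$. At least $m/2$ indices $j$ satisfy $d_j\le2|\bd|/m$, so one of them has
$w(\theta_j)\le2M\Delta/m$. Let $o_0<\dots<o_{M-1}$ be the orders at $\theta_j$.
The sequence $o_i-i$ is nonnegative and nondecreasing. Hence, for $i<M/2$,
\[
o_i-i\le\frac{w(\theta_j)}{M-i}\le\frac{4\Delta}m\le\frac{ra}4.
\]
So $o_i<ra$ whenever $0\le i<\min\{M/2,3ra/4\}$.

For each such $i$, choose $u_i\in W_\bd$ whose numerator has order $o_i$ at
$\theta_j$. Then $F_j^ru_i$ lies in $W_{\bd'}$ and has a pole of order
$ad_j+ra-o_i$ at $\theta_j$. These pole orders are distinct and exceed $ad_j$.
The functions $F_j^ru_i$ are therefore linearly independent modulo $W_\bd$.
\end{proof}

\begin{prop}\label{saturate}
There is a saturating tuple $\bd$ for $f$ with $\Delta_\bd\le\Lambda$ and
$\max_jd_j\le19|\bd|/m$.
\end{prop}

\begin{proof}
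Put $\xi=\dim W_\bd/\Delta_\bd$. Start from $\bd=(1,\dots,1)$. The $F_j$ are
linearly independent by (P2), so initially $\xi\ge1/a$. Apply Lemma~\ref{step}
repeatedly as long as $\xi\le2/3$.

Since $|\bd|\ge m$, each step has $r\le17|\bd|/m$. So the bound
$\max_jd_j\le19|\bd|/m$ is preserved. Moreover, a step multiplies $\Delta_\bd$
by a factor $\rho$ with
\[
1+16/m\le\rho\le1+17/m\le1.17.
\]
Let $\xi'$ be the value of $\xi$ after the step. There are two types of steps,
according to which term attains the minimum in Lemma~\ref{step}.
\begin{itemize}
\item Type I: the dimension grows by a factor of at least $3/2$. Then
$\xi'\ge1.5\,\xi/1.17\ge5\xi/4$.
\item Type II: the dimension grows by at least $3/4$ of the increase $ra$ of
$\Delta_\bd$. Then $3/4-\xi'\le(3/4-\xi)/\rho$.
\end{itemize}
In both cases $\xi$ increases.

Consider any moment at which still $\xi\le2/3$. At most $\log_{5/4}a$ steps of
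type I have occurred, and the product of their factors $\rho$ is at most
$\exp((17/m)\log_{5/4}a)\le a^{100/m}$. The quantity $3/4-\xi$ started below
$3/4$ and is still at least $1/12$. So the product of the factors of type II is
at most $9$. Hence
\[
\Delta_\bd\le9m\,a^{1+100/m}\le\Lambda<p,
\]
and Lemma~\ref{step} can be applied again. As $\Delta_\bd$ increases at each
step, the process stops. At that point
$\Delta_\bd\le1.17\cdot9m\,a^{1+100/m}\le\Lambda$ and
$\dim W_\bd>2\Delta_\bd/3\ge\Delta_\bd/2+1$.
\end{proof}

\subsection{Relations of low degree determine the codeword}

Let $\bd$ be saturating for $f$. Put
\[
\Delta=\Delta_\bd,\qquad \varphi=\sum_jY_j^{d_j}\in\mP_\bd,\qquad \Phi=\varphi(F).
\]
By (P2), $\Phi$ has a pole of order $ad_j$ at each $\theta_j$ and no other pole.
So $[\F_q(t):\F_q(\Phi)]=\Delta$.

\begin{lemma}\label{basis}
The space $W_{2\bd}$ spans $\F_q(t)$ over $\F_q(\Phi)$.
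\end{lemma}

\begin{proof}
The space $\mL_\bd$ is a nonzero multiple of the $\F_q$-span of
$1,t,\dots,t^\Delta$, so it spans $\F_q(t)$ over $\F_q(\Phi)$. The subspace
$W_\bd$ has codimension less than $\Delta/2$ in $\mL_\bd$. Hence its
$\F_q(\Phi)$-span has dimension more than $\Delta/2$. Now apply
Lemma~\ref{half}.
\end{proof}

We use the next lemma twice: here for a pair of curves, and in
Section~\ref{sec:decode} for a curve with a tangent vector field. Its setting is
a commutative $\F_q$-algebra $A$ with $\F_q$-algebra homomorphisms
\[
\F_q[Y_0,\dots,Y_{m-1}]\xrightarrow{\ \iota\ }A\xrightarrow{\ \pi\ }\F_q(t),
\qquad \pi(\iota(P))=P(F).
\]
We assume that every nonzero polynomial in $z=\iota(\varphi)$ is invertible in
$A$. Then $A$ contains the field $E=\F_q(z)$, which $\pi$ maps onto
$\F_q(\Phi)$. Let $S_i$ be the $E$-span of $\iota(\mP_{i\bd})$. These spaces
increase with $i$, and $S_{i+i'}$ is the span $S_iS_{i'}$ of the products.

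\begin{lemma}\label{rigid}
Suppose that $\Delta'=\dim_E\ker\pi$ satisfies $2\le\Delta'\le\Delta$, and that
\begin{itemize}
\item[(a)] $S_2\,u=\ker\pi$ for every nonzero $u\in\ker\pi$;
\item[(b)] $\dim_{\F_q}\iota(\mP_{9\bd})\le9\Delta'+1$.
\end{itemize}
Then $S_2$ is a subring of $A$, and $\pi$ maps it isomorphically onto $\F_q(t)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{basis}, $\pi(S_2)=\F_q(t)$. Suppose that $S_3$ contains a nonzero
element of $\ker\pi$. By (a), $S_5\supseteq\ker\pi$, and so $S_5=A$. Thus
$\iota(\mP_{5\bd})$ contains an $E$-basis of $A$, which has
$\Delta+\Delta'\ge2\Delta'$ elements. Multiplying this basis by $1,z,\dots,z^4$
gives at least $10\Delta'$ elements of $\iota(\mP_{9\bd})$ that are linearly
independent over $\F_q$. This contradicts (b).

Hence $\pi$ is injective on $S_3$. Since it is already surjective on $S_2$, we
get $S_3=S_2$. It follows that $S_2S_2=S_1S_3=S_1S_2=S_3=S_2$.
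\end{proof}

We can now prove the main result.

\distance*

\begin{proof}
Suppose that the codewords of $f$ and $g$ have overlap more than $9\Lambda$. We
show that $f=g$. If one polynomial is constant, then the other takes that value
at more than $k$ points, and we are done. So we may assume that their degrees
satisfy $a\ge b\ge1$. Take $\bd$ from Proposition~\ref{saturate} for $f$, and
put $\Delta'=b|\bd|\le\Delta$.

By (P1), there are more than $9\Delta$ pairs $(i,i')$, distinct in each entry,
with $F(t_i)=G(t_{i'})$. For $P\in\mP_{9\bd}$, each of $P(F)$ and $P(G)$ is
either zero or has at most $9\Delta$ zeros in $\F_p$. Therefore
\begin{equation}\label{same}
P(F)=0\iff P(G)=0\qquad\text{for all }P\in\mP_{9\bd}.
\end{equation}
In particular, the space $W_\bd$ has the same dimension for $g$ as for $f$. So
$\bd$ is also saturating for $g$.

Take $A=\F_q(t)\times\F_q(t)$ and $\iota(P)=(P(F),P(G))$, and let $\pi$ be the
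first projection. Both components of $z$ are nonconstant, so $A$ contains
$E=\F_q(z)$. The kernel $0\times\F_q(t)$ has dimension $\Delta'$ over $E$.
Condition (a) of Lemma~\ref{rigid} follows from Lemma~\ref{basis} for $g$. By
\eqref{same}, $\iota(\mP_{9\bd})$ embeds in the space $\mL_{9\bd}$ of $g$, which
gives (b).

Compose the inverse of $\pi|_{S_2}$ with the second projection. Since
$(F_j,G_j)\in S_2$, we obtain an $\F_q$-embedding of $\F_q(t)$ into itself that
sends each $F_j$ to $G_j$. If $\psi$ is the image of $t$, then
$G_j=F_j\circ\psi$. Comparing degrees gives $b=a\deg\psi$, so $\psi$ is a
M\"obius map. By (P2) it fixes every $\theta_j$. Hence $\psi=t$ and $f=g$. The
bound on the insdel distance follows from Lemma~\ref{overlap}.
\end{proof}

\section{Decoding in Polynomial Time without Positional Information}
\label{sec:decode}

The decoder interpolates polynomials through the points $\hat y$ for $y\in\mY$.
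These polynomials vanish on the curve of every codeword that we seek. We show
that they cut out this curve exactly near one of the points $\hat y$, so that it
can be recovered by a power series expansion.

Fix a nonconstant $f$ and a tuple $\bd$ given by Proposition~\ref{saturate}.
Keep the notation $\Delta,\varphi,\Phi$, and put
\[
I_0=\{P\in\mP_{9\bd}:P(F)=0\}.
\]

\begin{lemma}\label{jacobian}
The gradients $(\nabla P)(F)$, for $P\in I_0$, span a space of dimension at
least $m-1$ over $\F_q(t)$.
\end{lemma}

\begin{proof}
Let $\zeta\in\F_q(t)^m$ be orthogonal to these gradients and to
$(\nabla\varphi)(F)$. It suffices to show that $\zeta=0$. Take
$A=\F_q(t)[\varepsilon]/(\varepsilon^2)$, let $\pi$ be reduction modulo
$\varepsilon$, and put
\[
\iota(P)=P(F+\varepsilon\zeta)=P(F)+\varepsilon\,(\nabla P)(F)\cdot\zeta.
\]
Then $z=\Phi$, and $\ker\pi=\varepsilon\F_q(t)$ has dimension $\Delta'=\Delta$
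over $E=\F_q(\Phi)$. Condition (a) of Lemma~\ref{rigid} follows from
Lemma~\ref{basis}. Since $\iota$ vanishes on $I_0$, we have
$\dim\iota(\mP_{9\bd})\le\dim W_{9\bd}\le9\Delta+1$, which is (b).

The inverse of $\pi|_{S_2}$ has the form $u\mapsto u+\varepsilon\,\partial u$.
Here $\partial$ is a derivation of $\F_q(t)$ that vanishes on $E$, and
$\partial F_j=\zeta_j$. The extension $\F_q(t)/E$ has degree $\Delta<p$, so it
is separable. Hence $\partial=0$ and $\zeta=0$.
\end{proof}

The next lemma provides the analogue of an error-locator polynomial.

\begin{lemma}\label{locator}
Let $\mY\subseteq\F_q$ have size $N$, and put $J=\lfloor\sqrt{N/\Delta}\rfloor$.
There is $h\in\mP_{(10J+2)\bd}$ such that $h(F)$ is a nonzero element of
$\mL_{(J+2)\bd}$, and $(hP)(\hat y)=0$ for all $P\in I_0$ and $y\in\mY$.
\end{lemma}

\begin{proof}
Call $y\in\mY$ \emph{visible} if some element of $I_0$ is nonzero at $\hat y$. A
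vector space over $\F_q$ is not a union of $q$ or fewer proper subspaces, and
$N\le q$. So a single $P_0\in I_0$ is nonzero at $\hat y$ for all visible $y$.

By Lemma~\ref{basis}, there are $B_1,\dots,B_\Delta\in\mP_{2\bd}$ such that the
$B_s(F)$ are linearly independent over $\F_q(\Phi)$. Since $(J+1)^2\Delta>N$,
there are scalars $c_{i,l,s}$, not all zero, such that
\[
\sum_{i=0}^JP_0^{\,i}h_i,\qquad\text{where}\quad
h_i=\sum_{l=0}^J\sum_{s=1}^\Delta c_{i,l,s}\,\varphi^lB_s,
\]
vanishes at $\hat y$ for every $y\in\mY$. Let $i_0$ be the least $i$ for which
some $c_{i,l,s}$ is nonzero, and put $h=\sum_{i\ge i_0}P_0^{\,i-i_0}h_i$.

As $P_0(F)=0$, we have $h(F)=h_{i_0}(F)$. This lies in $\mL_{(J+2)\bd}$, and it
is nonzero by the choice of the $B_s$. If $y$ is visible, then
$P_0(\hat y)\ne0$, so $h(\hat y)=0$. If $y$ is not visible, then every $P\in I_0$
vanishes at $\hat y$.
\end{proof}

We are ready to describe and analyze the decoder.

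\decoding*

\begin{proof}
For (i) we may assume that $T\le n$. The algorithm produces candidates, and
outputs those of degree less than $k$ whose codewords have at least $T$
coordinates in $\mY$. The constants in $\mY$ are candidates. For each
$a\in\{1,\dots,k-1\}$, put $D=\lfloor(T-1)/(ma)\rfloor$ and
\[
I=\{Q\in\mP_{(D,\dots,D)}:Q(\hat y)=0\text{ for all }y\in\mY\}.
\]
For each $a$ and each $y\in\mY$, the algorithm attempts the following steps. It
abandons the pair $(a,y)$ if a step fails or exceeds its time bound.
\begin{enumerate}
\item Find $Q_1,\dots,Q_{m-1}\in I$ whose gradients at $\hat y$ are linearly
independent. Choose $l$ such that their Jacobian matrix at $\hat y$, with column
$l$ removed, is invertible.
\item By Hensel's lemma, there is a unique $\gamma\in\F_q[[Z]]^m$ with
$\gamma(0)=\hat y$, $\gamma_l=\hat y_l+Z$ and $Q_s(\gamma)=0$ for all $s$.
Compute it modulo $Z^{2a^2+1}$.
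\item Find a nonzero $H(x,v)$, of degree at most $a$ in each variable, with
$H(\gamma_0,\gamma_1)\equiv0\pmod{Z^{2a^2+1}}$.
\item Apply Lemma~\ref{param} to $H$, and call the result $\beta$. By linear
algebra, find a polynomial $\tilde f$ and a rational function $\tilde g$, both
of degree $a$, with $x=\tilde f(\beta)$ and $v=\tilde g(\beta)$. Let $\beta_1$
be the pole of $\tilde g$.
\item For each $i\le n$ and each root $\beta_2\in\F_q$ of $\tilde f-y$, solve
\[
\lambda/(\theta_1-\theta_0)+\mu=\beta_1,\qquad \lambda\alpha_i+\mu=\beta_2,
\]
and take $\tilde f(\lambda X+\mu)$ as a candidate.
\end{enumerate}

\emph{Correctness.} Let $f$ have degree $a\ge1$, and suppose that
$f(\alpha_i)\in\mY$ for at least $T$ indices $i$. For $Q\in I$, the function
$Q(F)$ vanishes at the corresponding points $t_i$, by (P1). If it were nonzero,
it would have at most $mDa<T$ zeros in $\F_p$. Hence
\begin{equation}\label{vanish}
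Q(F)=0\qquad\text{for all }Q\in I.
\end{equation}

Take $J$ and $h$ from Lemma~\ref{locator}. By Proposition~\ref{saturate}, for
every $j$ we have
\[
ma\,(10J+11)d_j\le19(10J+11)\Delta\le190\sqrt{N\Lambda}+209\Lambda<T.
\]
So $(10J+11)d_j\le D$, and therefore $hI_0\subseteq I$.

By Lemma~\ref{jacobian}, there are $P_1,\dots,P_{m-1}\in I_0$ whose Jacobian
matrix at $F$ has a nonzero maximal minor. This minor lies in
$\mL_{9(m-1)\bd}$. Together, the minor and $h(F)$ have at most
\[
9(m-1)\Delta+(J+2)\Delta\le\sqrt{N\Lambda}+9m\Lambda<T
\]
zeros in $\F_p$. So there is an index $i$ with $y=f(\alpha_i)\in\mY$ such that
both are nonzero at $t_i$. At the point $\hat y=F(t_i)$ we have
$\nabla(hP_s)=h\nabla P_s$, and these $m-1$ vectors are linearly independent.
Thus Step 1 succeeds for the pair $(a,y)$.

Whatever polynomials $Q_s$ are chosen, \eqref{vanish} and the uniqueness in
Hensel's lemma give
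\[
F(t_i+\tau)=\gamma(Z(\tau)),\qquad
Z(\tau)=F_l(t_i+\tau)-\hat y_l\in\tau\F_q[[\tau]]\setminus\{0\}.
\]
By Lemma~\ref{birational}, the irreducible relation between $F_0$ and $F_1$ has
degree $a$ in each variable. It therefore solves the equations of Step 3.
Conversely, if $H$ solves them, then $H(F_0,F_1)$ vanishes at $t_i$ to order
more than $2a^2$. This function has at most $2a^2$ poles, so it is zero. Hence
Step 3 finds the irreducible relation, up to a scalar.

We may now identify $x$ with $F_0=f(\alpha)$ and $v$ with $F_1$, where
$\alpha=1/(t-\theta)$. Step 4 finds $\beta=\lambda\alpha+\mu$ with
$\lambda\neq0$, and then $f(X)=\tilde f(\lambda X+\mu)$. The only pole of $F_1$
is at $\alpha=1/(\theta_1-\theta_0)$, and $\lambda\alpha_i+\mu$ is a root of
$\tilde f-y$. Since $\alpha_i\ne1/(\theta_1-\theta_0)$, Step 5 finds $\lambda$
and $\mu$. So $f$ is a candidate.

\emph{Running time.} The space $\mP_{(D,\dots,D)}$ may be too large to write
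down, so Step 1 needs some care. Consider the linear map
\[
\Psi(Q)=\bigl((Q(\hat u))_{u\in\mY},\ (\nabla Q)(\hat y)\bigr)\in\F_q^{N+m}
\]
on the polynomial ring. Its kernel is an ideal, because $y\in\mY$. Start with
the list consisting of the monomial $1$. For $j=0,\dots,m-1$, multiply the
current list by $1,Y_j,\dots,Y_j^D$, and keep a maximal sublist whose images
under $\Psi$ are linearly independent. By induction on $j$, we end with at most
$N+m$ monomials of $\mP_{(D,\dots,D)}$ whose images span
$\Psi(\mP_{(D,\dots,D)})$. Step 1 is then linear algebra on these monomials, and
each $Q_s$ has at most $N+m$ terms.

Step 2 is carried out one coefficient at a time. The roots in Steps 4 and 5 are
found by Berlekamp's algorithm \cite{Ber}, which is deterministic and polynomial
in $p$, $m$ and $a$. The remaining work is linear algebra and
Lemma~\ref{param}. This proves (i).

For (ii), put $e=\lfloor n-1000m\Lambda\rfloor$. Suppose that the received word
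consists of $L$ symbols of the codeword and $s$ inserted symbols. Then
$(n-L)+s\le e$, so $L\ge s+1000m\Lambda$. The set $\mY$ of received symbols thus
has size $N\le2L$. Since $m\ge100$,
\[
190\sqrt{N\Lambda}+9m\Lambda\le0.85L+0.009L<L.
\]
So (i), with the least admissible $T$, gives a list containing the transmitted
codeword. Output the codeword in the list whose multiset of symbols differs from
the received one in at most $e$ elements. It is unique, because two such
codewords would have overlap at least $n-e>9\Lambda$, contrary to
Theorem~\ref{distance}.
\end{proof}

\begin{rmk}
The points $\alpha_i$ are nonzero, so $\mC$ defines a Shamir scheme with secret
$f(0)$. Any $k-1$ shares are uniformly distributed, whatever the secret and
whoever holds them. By Theorem~\ref{decoding}(ii), any $1000m\Lambda$ or more
shares yield the secret in polynomial time, without the identities of their
holders. For fixed $m$ this is an explicit fully anonymous ramp scheme in the
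sense of \cite{Con}, with shares of $O(\log n)$ bits.
\end{rmk}

\section{Conclusion}\label{sec:conc}

We showed that the evaluation points $1/(t-\theta)$ give explicit Reed-Solomon
codes of dimension $n^{1-\epsilon}$, over fields of polynomial size, that can be
decoded efficiently from $n-o(n)$ insdel errors and an arbitrary permutation.
Over fields of quasi-polynomial size, their overlap is within a logarithmic
factor of the least value allowed by the half-Singleton bound. We close with
three open problems.

\begin{enumerate}
\item Construct explicit Reed-Solomon codes of constant rate, over fields of
polynomial size, that correct a constant fraction of insdel errors. Our argument
loses a factor $\log k$ because it multiplies a dimension by a constant about
$\log k$ times, and each multiplication costs degree at least $a$.

\item Determine the largest overlap of the code \eqref{code} for fixed $m$. We
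do not know whether it is $O(k)$ for some constant $m$. A positive answer would
solve the first problem.

\item Extend Theorems~\ref{distance} and~\ref{decoding} to fields of small
characteristic. Our proofs use large characteristic for the nonvanishing of
Wronskians and for separability.
\end{enumerate}

\end{document}
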